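\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\title[Thick subcategories of finite triangulated categories]{Thick subcategories of finite triangulated categories: a short proof of K\"ohler's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\im}{\operatorname{Im}\nolimits}
\newcommand{\cox}{\operatorname{cox}\nolimits}
\newcommand{\NC}{\operatorname{NC}\nolimits}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
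\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of K\"ohler's classification of the thick subcategories of a finite standard triangulated category by invariant noncrossing partitions. The category need not be algebraic.
\end{abstract}

\maketitle

\section{Introduction}
A triangulated subcategory is \emph{thick} if it contains all direct summands of its objects. Such subcategories were classified by Hopkins and Neeman for perfect complexes over commutative noetherian rings \cite{Neeman}, and by Benson, Carlson and Rickard for stable module categories of $p$-groups \cite{BCR}. For the derived category $\cD$ of a Dynkin quiver $\vec{\Delta}$, the theorems of Br\"uning \cite{Bruening} and of Ingalls and Thomas \cite{IT} identify them with the set $\NC_{\vec{\Delta}}$ of noncrossing partitions.

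K\"ohler \cite[Theorems 1.1 and 4.9]{Koehler} treated triangulated categories with finitely many indecomposable objects. The Auslander--Reiten quiver of a connected category of this kind is described by its type $(\Delta,r,t)$, which is recalled in Section~\ref{structure}. Under the further assumption that the category is algebraic, she proved the following.

\begin{Thm}\label{main}
Let $\cT$ be a finite, connected and standard triangulated category whose type $(\Delta,r,t)$ is neither $(D_n,r,2)$ with $n$ even nor $(D_4,r,3)$. Let $c$ be the Coxeter element and $h$ the Coxeter number, and put
$$p=\begin{cases} r & \text{if } t=1,\\ r+\lfloor h/2\rfloor & \text{otherwise,}\end{cases}\qquad s=\gcd(h,p).$$
Then the following sets are in bijection:
\begin{itemize}
\item the thick subcategories of $\cT$, and
\item the elements $w\in\NC_{\vec{\Delta}}$ with $c^swc^{-s}=w$.
\end{itemize}
\end{Thm}

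K\"ohler first replaces $\cT$ by an orbit category of $\cD$, using a theorem of Amiot \cite{Amiot}. She then lifts triangles by means of Keller's dg construction \cite{Keller}, applies the theorems of Br\"uning and of Ingalls and Thomas, and follows the translation $\tau$ through an exceptional sequence. Our proof uses none of these results. It rests on two observations.

The first is that a set $\cS$ of indecomposable objects spans a thick subcategory if and only if
$$\cS^{\perp\perp}=\tau\cS .$$
This equation involves only $\tau$ and the vanishing of $\Hom$-spaces, and both can be read off from the mesh category. So thick subcategories can be moved between $\cT$ and $\cD$ without comparing a single triangle.

The second is that the noncrossing partition of a thick subcategory of $\cD$ is given by a linear equation for the Euler form. One computation with this equation yields the bijection with $\NC_{\vec{\Delta}}$, and the action of $\tau$ is then visible from the definition. Neither wide subcategories nor braid group actions are needed.

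Both observations have precedents. Krause \cite[Sections 2 and 4]{Krause} proved Lemma~\ref{approx} in greater generality and noted that $\cS^{\perp\perp}$ is the image of a thick subcategory $\cS$ under the Serre functor. He also pointed to covering theory as a way of reducing to the simply connected case. What we add is the converse, together with its use for the covering. The linear equation is Wall's parametrisation of isometries \cite{Wall}; see \cite{BW1,MP}. Lemma~\ref{wall} is a version of a criterion of Brady and Watt \cite[Section~3]{BW2}, and its `if' part is in Hubery and Krause \cite[Section 2]{HK}. The treatments of the Ingalls--Thomas bijection in \cite{IS,HK} cover all acyclic quivers and rely on the transitivity of the braid group action.

Section~\ref{structure} collects the results that we quote. These are the theorems of Gabriel and Happel, Serre duality, and the list of types. Section~\ref{ncp} contains the linear algebra, and Theorem~\ref{main} is proved in Section~\ref{thick}. In Section~\ref{rest} we apply the same argument to the excluded types and to non-standard categories.

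We work over an algebraically closed field $k$. Triangulated categories are $k$-linear and essentially small, with finite-dimensional $\Hom$-spaces and split idempotents. The suspension is denoted by $\Sigma$. A full subcategory closed under sums and summands is identified with the set of isomorphism classes of its indecomposable objects, that is, with a set of vertices of the Auslander--Reiten quiver.

\section{The structure of finite triangulated categories}\label{structure}

\begin{Def}
A triangulated category is \emph{finite} if it has finitely many indecomposables up to isomorphism. It is \emph{locally finite} if each object admits non-zero morphisms to or from only finitely many of them. It is \emph{standard} if its category of indecomposables is equivalent to the mesh category of its Auslander--Reiten quiver, each vertex corresponding to the object it represents.
\end{Def}

\begin{Thm}[Amiot {\cite[Section 1]{Amiot}}, Reiten/Van den Bergh \cite{RV}]
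A locally finite triangulated category has an autoequivalence $\nu$ with
$$\Hom(Y,\nu X)\cong\Hom_k(\Hom(X,Y),k),$$
and its Auslander--Reiten translation $\tau$ satisfies $\nu\cong\Sigma\tau\cong\tau\Sigma$. \qed
\end{Thm}

Fix a quiver $\vec{\Delta}$ of type $A$, $D$ or $E$ with $n$ vertices and Coxeter number $h$. The translation quiver $\Z\Delta$ has a vertex $(i,x)$ for each $i\in\Z$ and each vertex $x$ of $\vec{\Delta}$. Each arrow $x\to y$ of $\vec{\Delta}$ gives arrows $(i,x)\to(i,y)\to(i+1,x)$, and $\tau(i,x)=(i-1,x)$.

Put $\cD=\cD^b(\mod k\vec{\Delta})$ and $V=K_0(\cD)\otimes\R\cong\R^n$. The \emph{Euler form} on $V$ is given by
$$\langle[X],[Y]\rangle=\sum_{i\in\Z}(-1)^i\dim\Hom(X,\Sigma^iY).$$
A \emph{root} is an element $\alpha\in K_0(\cD)$ with $\langle\alpha,\alpha\rangle=1$.

\begin{Thm}[Gabriel \cite{Gabriel}, Happel {\cite[Chapter I]{Happel}}]\label{GH}
We have $\langle v,v\rangle>0$ for $0\neq v\in V$. The indecomposables of $\cD$ are the shifts of indecomposable modules, and their classes are exactly the roots. The category $\cD$ is locally finite and standard, with Auslander--Reiten quiver $\Z\Delta$. \qed
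\end{Thm}

\begin{Lemma}\label{euler}
For indecomposables $X,Y$ of $\cD$ there is at most one $i$ with $\Hom(X,\Sigma^iY)\neq0$. Hence $\langle[X],[Y]\rangle=0$ if and only if all these spaces vanish. Moreover $\End(X)=k$, and $\Hom(X,\Sigma^iX)=0$ for $i\neq0$.
\end{Lemma}
\begin{proof}
We may assume that $X$ and $Y$ are modules, so that only $i=0,1$ can occur. If both occur, then $\Hom(X,Y)\neq0$ and, by Serre duality, $\Hom(Y,\tau X)\neq0$. This gives a path from $X$ to $\tau X$ in $\Z\Delta$, which is impossible because arrows never decrease the first coordinate. The last assertion follows from $\langle[X],[X]\rangle=1$.
\end{proof}

\begin{Thm}[Xiao/Zhu \cite{XZ}, Amiot {\cite[Sections 2.2 and 4]{Amiot}}]\label{types}
The Auslander--Reiten quiver of a finite connected triangulated category is $\Z\Delta/G$, where $\Delta$ is of type $A$, $D$ or $E$ and $G$ acts freely on the vertices. The group $G$ has a generator $\phi\tau^r$ with $r\geq1$, where the automorphism $\phi$ and its order $t$ are as in one of the following cases.
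\begin{enumerate}
\item $t=1$.
\item $\phi=\Sigma\tau^{\lfloor h/2\rfloor}$, with $\Sigma$ induced by the suspension of $\cD$. Here either $t=2$ and $\Delta$ is $A_n$ ($n\geq 3$ odd), $D_n$ ($n$ odd) or $E_6$, or else $t=\infty$ and $\Delta$ is $A_n$ ($n$ even).
\item $\phi$ comes from an automorphism of the graph $\Delta$, and $(\Delta,t)$ is $(D_n,2)$ with $n$ even or $(D_4,3)$. \qed
\end{enumerate}
\end{Thm}

The triple $(\Delta,r,t)$ is the \emph{type} of the category \cite{Koehler}. Theorem~\ref{main} concerns cases (1) and (2).

\begin{Rem}
For $t=\infty$ we have taken Amiot's automorphism, which satisfies $\phi^2=\tau^{-1}$. The value of $p$ in \cite[Theorem 4.9]{Koehler}, which is the same as ours, is correct for this choice. The formula printed in \cite[Theorem 2.5]{Koehler} defines $\phi^{-1}=\phi\tau$ instead. If types are labelled by that map, then $p$ has to be increased by one when $t=\infty$.
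\end{Rem}

Let $\cT$ be finite, connected and standard, and let $\pi\colon\Z\Delta\to\Z\Delta/G$ be the projection. We regard $\pi$ as a surjection from the indecomposables of $\cD$ to those of $\cT$. It commutes with $\tau$, and its fibres are the $G$-orbits. A path from $\pi X$ to $\pi Y$ lifts uniquely to a path ending in $Y$, the lift starts in $gX$ for a unique $g\in G$, and mesh relations lift to mesh relations. As $\cT$ and $\cD$ are standard, this gives
\begin{equation}\label{cover}
\Hom_{\cT}(\pi X,\pi Y)\cong\bigoplus_{g\in G}\Hom_{\cD}(gX,Y).
\end{equation}

\section{The Euler form and noncrossing partitions}\label{ncp}

\begin{Def}
Put $(u,v)=\langle u,v\rangle+\langle v,u\rangle$. The \emph{reflections} are the maps $\sigma_\alpha(v)=v-(\alpha,v)\alpha$, where $\alpha$ is a root. For $w$ in the group $W$ that they generate, $\ell(w)$ is the least number of reflections with product $w$.

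A sequence of roots $\alpha_1,\ldots,\alpha_m$ is \emph{exceptional} if $\langle\alpha_j,\alpha_i\rangle=0$ whenever $i<j$. It is then linearly independent, because its Gram matrix is unitriangular. Order the classes $e_1,\ldots,e_n$ of the simple modules so that they form an exceptional sequence. The \emph{Coxeter element} is $c=\sigma_{e_1}\cdots\sigma_{e_n}$, and its order is $h$. The \emph{noncrossing partitions} are the elements of
$$\NC_{\vec{\Delta}}=\{w\in W\mid\ell(w)+\ell(w^{-1}c)=\ell(c)\}.$$
\end{Def}

Since $w^{-1}c$ is conjugate to $cw^{-1}$, the noncrossing partitions are the products of the final segments of the shortest factorisations of $c$ into reflections.

By positivity, both $\langle-,-\rangle$ and $(-,-)$ are non-degenerate on every subspace of $V$. This allows the following definition.

\begin{Def}
For a subspace $U\subseteq V$, let $c_U\colon V\to V$ be the unique linear map with
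$$v-c_Uv\in U\quad\text{and}\quad\langle u,v-c_Uv\rangle=(u,v)\qquad\text{for all }u\in U,\ v\in V.$$
\end{Def}

Every linear form on $U$ can be written as $(-,v)$. Therefore
\begin{equation}\label{image}
\im(1-c_U)=U.
\end{equation}
If an automorphism $g$ of $V$ preserves the Euler form, then uniqueness gives
\begin{equation}\label{conj}
c_{gU}=g\,c_U\,g^{-1}.
\end{equation}

\begin{Lemma}\label{wall}
Let the roots $\alpha_1,\ldots,\alpha_m$ form a basis of $U$. Then $\sigma_{\alpha_1}\cdots\sigma_{\alpha_m}=c_U$ if and only if the sequence is exceptional. In particular, $c=c_V$.
\end{Lemma}
\begin{proof}
Let $w$ be the product. For $v\in V$ put $\lambda_i=(\alpha_i,\sigma_{\alpha_{i+1}}\cdots\sigma_{\alpha_m}v)$. Applying the reflections one at a time gives $\sigma_{\alpha_{i+1}}\cdots\sigma_{\alpha_m}v=v-\sum_{j>i}\lambda_j\alpha_j$, and hence
$$v-wv=\sum_j\lambda_j\alpha_j\in U,\qquad(\alpha_i,v)=\lambda_i+\sum_{j>i}(\alpha_i,\alpha_j)\lambda_j .$$
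The forms $(\alpha_i,-)$ are linearly independent, so the second formula shows that $(\lambda_1,\ldots,\lambda_m)$ takes every value in $\R^m$ as $v$ varies. Together the two formulas give
$$\langle\alpha_i,v-wv\rangle-(\alpha_i,v)=\sum_{j<i}\langle\alpha_i,\alpha_j\rangle\lambda_j-\sum_{j>i}\langle\alpha_j,\alpha_i\rangle\lambda_j .$$
The left side vanishes for all $i$ and $v$ precisely when $w=c_U$. The right side does so precisely when the sequence is exceptional.
\end{proof}

\begin{Lemma}\label{NC}
The noncrossing partitions are the products $\sigma_{\alpha_{m+1}}\cdots\sigma_{\alpha_n}$, where $\alpha_1,\ldots,\alpha_n$ is an exceptional sequence and $0\leq m\leq n$.
\end{Lemma}
\begin{proof}
The roots in any factorisation of $c$ into reflections span a space containing $\im(1-c)$, which is $V$ by \eqref{image}. Thus $\ell(c)=n$, and the roots in a shortest factorisation form a basis. By Lemma~\ref{wall}, the shortest factorisations are exactly those given by exceptional sequences of length $n$.
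\end{proof}

\section{Thick subcategories of finite triangulated categories}\label{thick}

For a set $\cS$ of indecomposables we put
$$\cS^\perp=\{Y\mid\Hom(\cS,Y)=0\},\qquad{}^\perp\cS=\{X\mid\Hom(X,\cS)=0\}.$$
No shifts occur in this definition. If $\Sigma\cS=\cS$, then both are thick. The following lemma is known \cite[Theorem 2.5 and Corollary 2.6]{Krause}. We include a proof, which is the usual argument for Wakamatsu's lemma.

\begin{Lemma}\label{approx}
Let $\cS$ be a thick subcategory of a locally finite triangulated category. Every object $X$ lies in a triangle $X'\to X\to X''\to\Sigma X'$ with $X'\in\cS$ and $X''\in\cS^\perp$. In particular, ${}^\perp(\cS^\perp)=\cS$.
\end{Lemma}
\begin{proof}
By local finiteness there is $f\colon X'\to X$ with $X'\in\cS$ such that $\Hom(Y,f)$ is surjective for all $Y\in\cS$. Choose $X'$ with as few indecomposable summands as possible. Then every endomorphism $e$ with $fe=f$ is invertible: in the Fitting decomposition of $X'$, the map $f$ vanishes on the summand where $e$ is nilpotent, so that summand is zero.

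Let $a\colon Y\to X'$ satisfy $Y\in\cS$ and $fa=0$, and let $b\colon X'\to Z$ be the map to the cone of $a$. Then $f$ factors through $b$, and the resulting map $Z\to X$ factors through $f$ because $Z\in\cS$. So $f=fb'b$ for some $b'$. Now $b'b$ is invertible and $ba=0$, whence $a=0$. Thus $\Hom(Y,f)$ is bijective for all $Y\in\cS$, and the cone $X''$ of $f$ lies in $\cS^\perp$.

If $X\in{}^\perp(\cS^\perp)$, then $X\to X''$ is zero and $X$ is a summand of $X'$.
\end{proof}

\begin{Prop}\label{criterion}
A set $\cS$ of indecomposables in a locally finite triangulated category is thick if and only if $\cS^{\perp\perp}=\tau\cS$.
\end{Prop}
\begin{proof}
Serre duality gives $\mathcal{A}^\perp=\tau\Sigma({}^\perp\mathcal{A})$ for every set $\mathcal{A}$. Taking $\mathcal{A}=\cS^\perp$, we see that the equation is equivalent to
\begin{equation}\label{closed}
\cS=\Sigma\bigl({}^\perp(\cS^\perp)\bigr).
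\end{equation}
If $\cS$ is thick, this holds by Lemma~\ref{approx}. Conversely, \eqref{closed} says that $\cS={}^\perp\mathcal{B}$ for $\mathcal{B}=\Sigma(\cS^\perp)$. Then $\mathcal{B}\subseteq\cS^\perp$, so $\cS\subseteq{}^\perp(\cS^\perp)\subseteq{}^\perp\mathcal{B}=\cS$. Now \eqref{closed} reads $\cS=\Sigma\cS$, and so $\cS={}^\perp(\cS^\perp)$ is thick.
\end{proof}

\begin{Prop}\label{descent}
Let $\cT$ be finite, connected and standard. Then $\cS\mapsto\pi^{-1}\cS$ is a bijection between
\begin{itemize}
\item the thick subcategories of $\cT$, and
\item the $G$-invariant thick subcategories of $\cD$.
\end{itemize}
\end{Prop}
\begin{proof}
The map $\pi^{-1}$ is a bijection from the sets of indecomposables of $\cT$ to the $G$-invariant sets of indecomposables of $\cD$. It commutes with $\tau$, and by \eqref{cover} we have $\pi^{-1}(\cS^\perp)=(\pi^{-1}\cS)^\perp$. So $\cS$ satisfies the equation of Proposition~\ref{criterion} if and only if $\pi^{-1}\cS$ does.
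\end{proof}

For a thick subcategory $\cS$ of $\cD$, let $V(\cS)\subseteq V$ be spanned by the classes of its objects, and put
$$\cox(\cS)=c_{V(\cS)}.$$
We now reprove the known classification for $\cD$, which combines \cite{Bruening}, \cite{IT} and \cite[Proposition 4.5]{Koehler}.

\begin{Prop}\label{derived}
The map $\cox$ is a bijection from the thick subcategories of $\cD$ to $\NC_{\vec{\Delta}}$. An indecomposable $X$ lies in $\cS$ if and only if $[X]\in\im(1-\cox(\cS))$. Moreover, $\cox(\tau\cS)=c\cox(\cS)c^{-1}$.
\end{Prop}
\begin{proof}
\emph{The map takes values in $\NC_{\vec{\Delta}}$.} We first show by induction on its dimension that $V(\cS)$ is spanned by an exceptional sequence. Suppose $\cS\neq0$ and choose an indecomposable $X\in\cS$. By Lemma~\ref{euler}, every morphism between sums of shifts of $X$ is a direct sum of isomorphisms and zero maps. So these sums form a thick subcategory $\cX\subseteq\cS$. Lemma~\ref{approx}, applied to $\cX$ and the objects of $\cS$, gives
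$$V(\cS)=V(\cS\cap\cX^\perp)+\R[X].$$
The form $\langle[X],-\rangle$ vanishes on the first summand but not on $[X]$. Hence the induction hypothesis applies to $\cS\cap\cX^\perp$, and we may append $[X]$ to its sequence.

Next, Lemma~\ref{approx} gives $V=V(\cS^\perp)+V(\cS)$, and $\langle V(\cS),V(\cS^\perp)\rangle=0$. So a sequence for $\cS^\perp$ followed by a sequence for $\cS$ is an exceptional basis of $V$. Lemmas~\ref{wall} and~\ref{NC} now show that $\cox(\cS)\in\NC_{\vec{\Delta}}$.

\emph{The map is injective.} By \eqref{image} we have $\im(1-\cox(\cS))=V(\cS)$. Let $X$ be indecomposable with $[X]\in V(\cS)$. Then $\langle[X],[Y]\rangle=0$ for all $Y\in\cS^\perp$, so $X\in{}^\perp(\cS^\perp)=\cS$ by Lemmas~\ref{euler} and~\ref{approx}. This proves the second assertion, and injectivity with it.

\emph{The map is surjective.} Write $w=\sigma_{\alpha_{m+1}}\cdots\sigma_{\alpha_n}$ as in Lemma~\ref{NC}, and choose indecomposables $X_i$ with $[X_i]=\alpha_i$. The subcategory
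$$\cS={}^\perp\{\Sigma^lX_i\mid l\in\Z,\ i\leq m\}$$
is thick, and it contains $X_{m+1},\ldots,X_n$ by Lemma~\ref{euler}. The $m$ independent forms $\langle-,\alpha_i\rangle$ with $i\leq m$ vanish on $V(\cS)$, so $\dim V(\cS)\leq n-m$. Thus $\alpha_{m+1},\ldots,\alpha_n$ is a basis of $V(\cS)$, and $\cox(\cS)=w$ by Lemma~\ref{wall}.

\emph{The action of $\tau$.} The triangle autoequivalence $\tau$ of $\cD$ acts on $V$ and preserves the Euler form. Serre duality gives $\langle u,\tau v\rangle=-\langle v,u\rangle$, that is, $\langle u,v-\tau v\rangle=(u,v)$. So $\tau$ acts as $c_V=c$, and \eqref{conj} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{descent}, the thick subcategories of $\cT$ correspond to the thick subcategories $\cS$ of $\cD$ with $\phi\tau^r\cS=\cS$. In cases (1) and (2) of Theorem~\ref{types}, the generator $\phi\tau^r$ equals $\tau^p$ and $\Sigma\tau^p$ respectively. Since $\Sigma\cS=\cS$, the condition becomes $\tau^p\cS=\cS$. By Proposition~\ref{derived}, these subcategories correspond to the elements $w\in\NC_{\vec{\Delta}}$ that commute with $c^p$. Finally, $c^p$ and $c^s$ generate the same group, because $c$ has order $h$.
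\end{proof}

Explicitly, the thick subcategory of $\cT$ attached to $w$ has as its indecomposables the objects $\pi X$ with $[X]\in\im(1-w)$.

\section{The remaining cases}\label{rest}

In case (3) of Theorem~\ref{types}, choose the orientation $\vec{\Delta}$ to be $\phi$-invariant. Then $\phi$ is induced by a triangle autoequivalence of $\cD$, which acts on $V$ by permuting the classes of the simple modules.

\begin{Prop}
Let $\cT$ be finite, connected and standard, of type $(D_n,r,2)$ with $n$ even or of type $(D_4,r,3)$. Its thick subcategories are in bijection with the elements of $\NC_{\vec{\Delta}}$ that commute with $\phi c^r$.
\end{Prop}
\begin{proof}
The generator $\phi\tau^r$ acts on $V$ as $\phi c^r$ and preserves the Euler form. Apply Propositions~\ref{descent} and~\ref{derived} together with \eqref{conj}.
\end{proof}

\begin{Ex}
Let $\vec{D}_4$ have arrows $i\to0$ for $i=1,2,3$, and let $P_i$ be the projective representation at $i$. Consider the complexes which are acyclic at the vertex $2$ and for which the arrow $1\to0$ is a quasi-isomorphism. They form a thick subcategory $\cS$. Its indecomposables are the shifts of $P_1$, $\tau^{-1}P_2$ and $\tau^{-2}P_3$, whose classes are $e_0+e_1$, $e_0+e_1+e_3$ and $e_3$; here $e_i$ belongs to the vertex $i$. Since $\tau^{-3}=\Sigma$ on objects, $\cS$ is invariant under $\psi\tau^{-1}$, under $\psi^{-1}\tau$ and under $\tau^3$, where $\psi=(1\,2\,3)$. After relabelling the arms if necessary, we obtain a non-zero proper thick subcategory in every type $(D_4,r,3)$ with $3\nmid r$. These subcategories are missing from \cite[Proposition 6.12]{Koehler}.
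\end{Ex}

\begin{Rem}
Standardness of $\cT$ was used only for \eqref{cover}. For any finite connected $\cT$, Riedtmann's construction \cite{Riedtmann}, as carried out in \cite[Section 5.1]{Amiot}, gives a functor from the mesh category of $\Z\Delta$ to $\cT$. It agrees with $\pi$ on objects and induces bijections
$$\bigoplus_{g\in G}\Hom_{\cD}(X,gY)\to\Hom_{\cT}(\pi X,\pi Y).$$
Since $G$ acts on the mesh category, this implies \eqref{cover}. With this additional input, all our results hold for non-standard categories as well.
\end{Rem}

\end{document}
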